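\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bu}{\bar u}
\newcommand{\bw}{\bar w}
\newcommand{\fb}{\bar f}
\newcommand{\uin}{u_{\mathrm{in}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{The Goldstein singularity forces finite time breakdown\\
for the unsteady Prandtl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

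\begin{abstract}
We prove that a Goldstein singularity of the stationary Prandtl equation forces the
time-dependent equation to break down in finite time. Suppose that the stationary wall shear
behaves like $C\sqrt{x^*-x}$, and consider a wall which extends beyond $x^*$, by however
little. Then an unsteady layer with the same inflow and outer flow, started from any thinner
monotone profile, has a bounded life span, provided that the back flow through the outlet stays
bounded. The threshold $x^*$ is sharp. The solutions may contain reversed flow, and they need
only one tangential derivative in $L^2_{loc}$ and a continuous vorticity. No symmetry,
stagnation point or largeness of the data is required. The proof rests on a continuation of the
stationary solution past $x^*$ which absorbs mass at the wall. An $L^1$ comparison with this
continuation shows that reversed fluid accumulates behind $x^*$, and the pressure then gives it
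more momentum than the equation allows.
\end{abstract}

\tableofcontents

\section{Introduction}

According to Prandtl \cite{Prandtl}, a slightly viscous flow along a wall consists of an Euler
flow and a thin boundary layer. When the pressure increases in the direction of the flow, this
description is expected to fail, and the layer leaves the wall. The boundary layer equations
signal the failure in two ways. Stationary solutions come to an end at a point where the wall
shear vanishes like a square root: this is the singularity of Goldstein \cite{Goldstein}.
Time-dependent solutions are observed numerically to go through the vanishing of the wall shear
without harm, to develop a region of reversed flow, and to become singular at a later time: this
is the singularity of van Dommelen and Shen \cite{vDS}. We refer to \cite{Cowley,E} for surveys.
The two singularities have different scalings, and the rigorous works devoted to them have so far
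been independent of each other. The purpose of this paper is to show that the stationary
singularity implies the breakdown of the time-dependent problem.

We consider the Prandtl equation on a wall of length $L$:
\begin{equation}\label{P}\tag{P}
\begin{gathered}
u_t+uu_x+vu_y-u_{yy}=-P(x),\qquad u_x+v_y=0,\qquad t>0,\ 0<x<L,\ y>0,\\
u_{|y=0}=v_{|y=0}=0,\qquad \lim_{y\to\infty}u=U(x),\qquad u_{|x=0}=u_0,\qquad u_{|t=0}=\uin .
\end{gathered}
\end{equation}
The outer velocity $U\in C^\infty([0,L])$ is positive, and $P=-UU'$ is the pressure gradient. The
inflow $u_0=u_0(y)$ does not depend on time. We write $\omega=u_y$ for the vorticity and
$\tau=\omega_{|y=0}$ for the wall shear.

\subsection{Setting of the problem and state of the art}

Stationary solutions are provided by the following classical result
\cite[Theorem 2.1.1]{OS}. Their monotonicity comes from the maximum principle, see
\cite[Lemma 3.1]{DM}.

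\begin{proposition}[Oleinik]\label{prop:Oleinik}
Let $u_0\in C^{2,\alpha}_b(\R_+)$, $\alpha>0$, satisfy $u_0(0)=0$, $u_0'>0$,
$u_0(\infty)=U(0)$ and $u_0''(y)=P(0)+O(y^2)$. Then there exist $x^*\in(0,L]$ and a stationary
solution $\bu\in C^1([0,x^*)\times\R_+)$ with inflow $u_0$. The functions $\bu_y$, $\bu_{yy}$ are
continuous, and bounded when $x$ stays in a compact subset of $[0,x^*)$. Moreover $\bu_y>0$, and
$\bu$ is smooth for $x,y>0$.
\end{proposition}

We fix such a solution and set $\lambda(x)=\bu_y(x,0)$. We say that $\bu$ \emph{separates} at
$x^*$ if $x^*<L$ and $\liminf_{x\to x^*}\lambda(x)=0$. For $P\equiv1$ and a class of well-prepared
inflows, Dalibard and Masmoudi \cite[Theorem 1]{DM} proved that $\bu$ separates and that
\begin{equation}\label{Goldstein}
\lambda(x)^2\sim c^*(x^*-x)\quad\text{as }x\to x^*,\qquad\text{for some }c^*>0 .
\end{equation}
Shen, Wang and Zhang \cite{SWZ} obtained separation for a wider class of data. Recently Duong,
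Ghoul, Iyer and Maekawa \cite{DGIM} constructed an open set of data for which \eqref{Goldstein}
holds, as well as solutions with $\lambda\sim C(x^*-x)^{\ell/2}$ for every integer $\ell\geq2$.
Stationary solutions with reversed flow are studied in \cite{IM}.

The time-dependent problem is locally well-posed for monotone data \cite{OS,AWXY,MW}. Without
monotonicity it is well-posed in analytic and Gevrey classes \cite{SC,DGV}, and linearly ill-posed
in Sobolev spaces \cite{GVD}. Oleinik obtained global solutions of \eqref{P} on short walls, and
the conditions for global existence on a wall of given length are the subject of one of the open
problems in \cite{OS}. Xin and Zhang \cite{XZ} constructed global weak solutions when $P\leq0$;
see also \cite{JLY}. When $P>0$, global existence is expected to fail \cite{Xin}, and Smith
\cite{Smith} found a finite time singularity in a formal asymptotic model for nearly separated
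layers.

Two kinds of rigorous results point in this direction. First, E and Engquist \cite{EE}, Kukavica,
Vicol and Wang \cite{KVW}, and Collot, Ghoul, Ibrahim and Masmoudi \cite{CGIM} proved blow-up for
suitably chosen data which are odd in $x$. They work on the axis of symmetry, where $u_x$ solves a
closed equation in one space variable. No such reduction is available for \eqref{P}. Singularities
away from an axis are described in \cite{CGM} for the inviscid equation. Second, Wang and Zhu
\cite{WZ} showed that the wall shear vanishes in finite time if $P>0$ and a certain integral of the
initial datum is large. Their analysis stops there, because monotonicity is lost. But the onset of
back flow is not in general a singularity \cite{ST}. In order to prove breakdown, one has to
follow the solution after the flow has reversed.

\subsection{Main result}

We work in a class of solutions which is much larger than those of the well-posedness theory.

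\begin{definition}\label{def:strong}
A \emph{strong solution} of \eqref{P} on $[0,T)$ is a function $u$ such that:
\begin{itemize}
\item $u$ and $\omega=u_y$ are continuous on $[0,T)\times[0,L]\times\R_+$, and $u$ takes the
prescribed values at $t=0$, $x=0$ and $y=0$;
\item $u\to U(x)$ and $\omega\to0$ as $y\to\infty$, uniformly on compact subsets of
$[0,T)\times[0,L]$;
\item $u_t,u_x,u_{yy}\in L^2_{loc}((0,T)\times(0,L)\times\R_+)$, and the equation holds almost
everywhere with $v=-\int_0^yu_x$.
\end{itemize}
\end{definition}

No sign is imposed on $u$ or on $\omega$, and no bound is imposed as $t\to T$. Our assumptions on
the data are the following.

\begin{enumerate}[(H1)]
\item $U(0)-u_0\in L^1(\R_+)$, the stationary solution separates at $x^*$, and $P(x^*)>0$.
\item One of the following conditions holds:
\begin{itemize}
\item[(a)] the wall shear obeys the Goldstein law \eqref{Goldstein};
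\item[(b)] $P\geq0$ and $P'\geq0$ on $[0,L]$, and $u_0''\leq P(0)$.
\end{itemize}
\item $\uin$ is nondecreasing in $y$, and upstream of $x^*$ it is at least as steep as $\bu$ at
equal velocity: if $x<x^*$ and $\uin(x,y)=\bu(x,y')$, then $\p_y\uin(x,y)\geq\p_y\bu(x,y')$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume (H1)--(H3). For every $M\geq1$ there exists $T_0<\infty$, depending only on $U$, $u_0$ and
$M$, with the following property. Let $u$ be a strong solution of \eqref{P} on $[0,T)$ such that
$\|U-\uin\|_{L^1}\leq M$ and
\begin{equation}\label{outlet}
\sup_{y}u_-(t,L,y)+\int_0^\infty u_-(t,L,y)\,dy\leq M\qquad\forall t\in[0,T),
\end{equation}
where $u_-=\max(-u,0)$. Then $T\leq T_0$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item The threshold is sharp. On a wall which is shorter than $x^*$, the function $\bu$ is itself a
global strong solution which satisfies (H3) and \eqref{outlet}. On any longer wall there is none.
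\item Condition \eqref{outlet} takes the place of a boundary condition at the outlet. It is void
as long as the fluid leaves the domain there. Since $L$ may be any point beyond $x^*$, the
obstruction is local: nothing is assumed about the pressure further downstream.
\item Assumption (H3) says that the layer is initially thinner than the stationary one, as it is
shortly after the fluid has been set in motion. It serves to keep the back flow downstream of
$x^*$.
\item In case (b) no information on the rate of separation is needed. This case contains all
concave inflows under a constant adverse pressure gradient.
\end{itemize}
\end{remark}

\begin{corollary}
Let $P\equiv1$, and let $u_0$ be an inflow covered by \cite[Theorem 1]{DM}, with $u_0'>0$ and
$U(0)-u_0\in L^1$. Then for every $L>x^*$ such that $U>0$ on $[0,L]$, and every initial datum
satisfying (H3) and $U-\uin\in L^1$, problem \eqref{P} has no global strong solution satisfying
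\eqref{outlet}.
\end{corollary}

The mechanism is as follows. The stationary solution can be continued past $x^*$ with zero wall
shear, at the price of removing fluid through the wall. We show that this continuation bounds from
above the flux which the forward part of \emph{any} unsteady layer can carry downstream. The true
wall is impermeable, so the fluid which is not removed has to be stored in the reversed flow. The
pressure pushes it upstream, and it cannot pass $x^*$ as long as the wall shear is continuous. Its
momentum then grows faster than any exponential, which contradicts an a priori bound.

\begin{remark}\label{rem:scope}
Away from $t=0$ and from the ends of the wall, a bounded distributional solution with
$u_x\in L^\infty$ has the local regularity required in Definition \ref{def:strong}. This follows
from the $L^p$ theory of the heat equation at fixed $x$, and from interpolation. Theorem
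\ref{thm:main} is therefore not a statement about the loss of high derivatives, which one could
expect from \cite{GVD}: it excludes Lipschitz solutions as well.

On the other hand, the proof is by contradiction and does not describe the singularity. We do not
prove that the displacement thickness becomes infinite, nor that the profile is the one of
\cite{vDS}, and a smooth solution may lose its additional regularity before it ceases to be a
strong solution. We do not know whether (H3) can be removed, and we make no claim about the
inviscid limit of the Navier--Stokes equations.
\end{remark}

\section{Strategy of proof}\label{sec:strategy}

We fix $0<x_0<x^*<x_2<L$ and $P_0>0$ such that $P\geq P_0$ on $[x_0,x_2]$.

\subsection{Continuation of the stationary solution}

We use the Crocco variables for the stationary solution only. Define $\bw(x,\xi)$, for
$0\leq\xi<U(x)$, by $\bw(x,\bu(x,y))=\bu_y(x,y)$, and set $\bw(x,U(x))=0$. This function is
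continuous for $x<x^*$, because $\bu\to U$ locally uniformly by Dini's theorem and $\bu_{yy}$ is
bounded. With
\[
\cT=\xi\p_x-P\p_\xi,\qquad \fb=\frac1{\bw},\qquad J=\bw_\xi-P\fb,
\]
the equation for the vorticity takes either of the equivalent forms
\begin{equation}\label{Crocco}
\cT\bw=\bw^2\bw_{\xi\xi},\qquad\qquad \p_x(\xi\fb)+\p_\xi J=0 .
\end{equation}
Since $\fb\,d\xi=dy$, the second form expresses the conservation of mass, and $J$ is the flux
through the level sets of the velocity. The identity $\bu_{yy}=P$ at the wall reads
\begin{equation}\label{noflux}
J(x,0)=0\qquad\text{for }x<x^* .
\end{equation}
Beyond $x^*$ we replace \eqref{noflux} by the Dirichlet condition $\bw(x,0)=0$.

\begin{proposition}\label{prop:cont}
There exists $x_1\in(x^*,x_2]$ such that $\bw$ extends to a bounded, smooth and positive solution
of \eqref{Crocco} in $\{0<x\leq x_1,\ 0<\xi<U(x)\}$, which tends to zero as $\xi\to U(x)$,
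uniformly in $x$. Moreover there exist $\xi_0>0$ and a nondecreasing function $a\geq0$ on
$[x^*,x_1]$, positive for $x>x^*$, such that
\begin{equation}\label{upper}
\bw(x,\xi)\leq\sqrt{2P(x)\xi}-a(x)\xi\qquad\text{for }x^*\leq x\leq x_1,\ 0<\xi\leq\xi_0 .
\end{equation}
\end{proposition}

The function $\sqrt{2P\xi}$ corresponds to the profile $Py^2/2$, which has zero shear and zero flux
at the wall. The strict inequality in \eqref{upper} will force a loss of mass.

\subsection{The flux defect}

The total mass of the layer is infinite, so we measure it with a weight. Let $\Gamma$ be smooth,
concave and nondecreasing on $\R$, with $\Gamma(0)=0$ and $\Gamma(s)=1$ for
$s\geq\frac12\min U^2$. Set
\[
\phi(x,\xi)=\Gamma\big(U(x)^2-\xi_+^2\big),\qquad\kappa=-\phi_{\xi\xi},\qquad
\xi_1=\tfrac12\min U .
\]
Then $\phi$ is smooth, $\phi=1$ for $\xi\leq\xi_1$, and $0<\phi\leq C(U-\xi)$ for $0\leq\xi<U$.
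Since $\cT(U^2-\xi^2)=0$, we have
\[
\cT\phi=0,\qquad\kappa\geq0 .
\]
For $0\leq x\leq x_1$, define the weighted flux $E$ and its defect $A$ by
\begin{equation}\label{defA}
E(x)=\int_0^{U}\xi\phi\fb\,d\xi,\qquad
A(x)=E(0)+\int_0^x\!\!\int_0^U\kappa\bw\,d\xi\,dx'-E(x).
\end{equation}
Note that $E(0)=\int u_0\,\phi(0,u_0)\,dy$ is finite by (H1). For an impermeable wall, the relation
$A=0$ is a variant of the classical energy integral of the boundary layer.

\begin{proposition}\label{prop:defect}
We have $A\geq0$ on $[0,x^*]$ and $A>0$ on $(x^*,x_1]$. Furthermore
$\int_0^{x_1}\!\int_0^U\phi\fb\,d\xi\,dx<\infty$.
\end{proposition}

\subsection{Comparison with the unsteady solution}

From now on $u$ is a solution as in Theorem \ref{thm:main}. In an integral with respect to $y$,
functions of $(x,\xi)$ are evaluated at $\xi=u(t,x,y)$. For a parameter $k>0$ to be chosen later,
we use the weight
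\[
\chi(x)=e^{-kx}-e^{-kx_1},\qquad\text{so that}\quad 0\leq\chi\leq1,\quad -\chi'\geq k\chi
\quad\text{on }[0,x_1].
\]
The amount by which $\omega$ falls below $\bw$ is measured by
\[
z=\Big(1-\frac{\omega}{\bw(x,u)}\Big)_+\quad\text{where }0<u<U,\qquad z=0\quad\text{elsewhere.}
\]

\begin{proposition}\label{prop:comp}
\begin{enumerate}[(i)]
\item For $x<x^*$ and $y>0$, we have $0<u\leq U$ and $\omega\geq\bw(x,u)$.
\item For $x\leq x_1$ there exists $h(t,x)\in[0,\infty)$ such that $u\leq0$ for $y\leq h$, while
$0<u\leq U$ and $\omega\geq0$ for $y>h$.
\item For all $t<T$,
\begin{equation}\label{L1}
\int_0^{x_1}\!\!\int\chi\phi z(t)\,dy\,dx
+\int_0^t\!\!\int_0^{x_1}\!\!\int\big(|\chi'|u\phi+\chi\kappa\omega\bw\big)z\,dy\,dx\,dt'\leq C .
\end{equation}
\end{enumerate}
\end{proposition}

Estimate \eqref{L1} is an $L^1$ contraction for $1/\omega$, written in the physical variables. The
use of $1/\omega$ in $L^1$ estimates for monotone solutions goes back to \cite{XZ}. What matters
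here is that $\bw$ vanishes at $\xi=0$ beyond $x^*$. For this reason the estimate requires no
information on the reversed flow.

\subsection{Mass and momentum of the reversed flow}

We need the following a priori bounds, which do not use the stationary solution. Let
$K=\max|U'|$.

\begin{proposition}\label{prop:apriori}
With $d=\min(t,x,L-x)$, we have
\[
|u|\leq C,\qquad|\omega|\leq C(1+d^{-1/2}),\qquad
\int_0^L\!\!\int u_-\,dy\,dx\leq Ce^{(3K+1)t}.
\]
\end{proposition}

The weighted mass and momentum of the reversed fluid are
\[
N(t)=\int_0^{x_1}\chi h\,dx,\qquad I(t)=\int_0^{x_1}\chi q\,dx,\qquad\text{where }
q=\int u_-\,dy .
\]
By Proposition \ref{prop:comp}(i), only the interval $[x^*,x_1]$ contributes to these integrals.

\begin{proposition}\label{prop:NI}
Let $\alpha=\int_0^{x_1}|\chi'|A\,dx$, which is positive by Proposition \ref{prop:defect}. Then for
$1\leq t_1\leq t<T$,
\begin{align}
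N(t)&\geq\alpha t-C+k\int_0^tI,\label{N}\\
I(t)&\geq\int_{t_1}^t(P_0N-C).\label{I}
\end{align}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\mu=3K+2$ and $k=\mu^2/P_0$. With the constant $C$ of Proposition \ref{prop:NI}, choose
$t_1\geq1$ such that $P_0(\alpha t_1-C)\geq C+1$. Inserting \eqref{N} into \eqref{I}, we find for
$t_1\leq t<T$
\[
I(t)\geq t-t_1+\mu^2\int_{t_1}^t\!\int_{t_1}^sI(s')\,ds'\,ds .
\]
Since $I\geq0$, iteration gives $I(t)\geq\mu^{-1}\sinh(\mu(t-t_1))$. On the other hand
$I(t)\leq Ce^{(\mu-1)t}$ by Proposition \ref{prop:apriori}. These two bounds are incompatible beyond
a time $T_0$ which depends only on $U$, $u_0$ and $M$.\qed

\subsection{Organization of the rest of the paper}

Section \ref{sec:steady} deals with the stationary problem and contains the proofs of Propositions
\ref{prop:cont} and \ref{prop:defect}. It relies on a description of the profile at $x=x^*$, which
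is established in the Appendix. In Section \ref{sec:tools} we justify the chain rule for strong
solutions and derive two inequalities of Kato type. Propositions \ref{prop:comp},
\ref{prop:apriori} and \ref{prop:NI} are proved in Section \ref{sec:estimates}.

\subsubsection*{Notation}
We write $\R_+=[0,\infty)$ and $s_\pm=\max(\pm s,0)$. Integrals in $y$ are taken over $\R_+$ unless
otherwise stated. The constants $C$ in Propositions \ref{prop:comp}--\ref{prop:NI} depend only on
$U$, $u_0$, $M$ and $k$.

We fix a smooth convex function $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta'=1$ on
$[2,\infty)$, and we set $\theta_\delta(s)=\delta\theta(s/\delta)$. As $\delta\downarrow0$,
$\theta_\delta(s)$ increases to $s_+$ and $\theta_\delta'(s)$ increases to $\mathbf 1_{s>0}$. A
concave function $\psi$ of $\xi$ is monotone on each of at most two intervals, so that
\begin{equation}\label{kink}
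\int_0^U\theta_\delta''(\psi)\psi_\xi^2\,d\xi\leq2\sup_{[0,U]}|\psi_\xi| .
\end{equation}
The integrand is supported in $\{\delta\leq\psi\leq2\delta\}$.

\section{Construction of barriers and continuation past separation}\label{sec:steady}

\subsection{Comparison principle and first barriers}

Let $\cR[w]=\cT w-w^2w_{\xi\xi}$. We call $w^+$ a supersolution if $\cR[w^+]\geq0$, and $w^-\geq0$ a
subsolution if $\cR[w^-]\leq0$ where $w^->0$. If $w$ is a bounded positive solution, the difference
$D=\pm(w-w^\pm)$ satisfies, where it is positive,
\[
\xi D_x-PD_\xi-w^2D_{\xi\xi}\leq(w+w^\pm)\,w^\pm_{\xi\xi}\,D .
\]
Each of our barriers is either concave in $\xi$ where it is positive, or smooth and supported away
from $\xi=0$. In both cases the right-hand side is at most $C\xi D$. Hence $D\leq0$ as soon as this
holds on the parabolic boundary.

We also use the standard theory of quasilinear parabolic equations \cite{LSU} in the following
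form. In a region where $\xi$ and $w$ lie between positive constants, equation \eqref{Crocco} is
uniformly parabolic. All derivatives of $w$ are then bounded in the interior, and up to a line
$x=\text{const}$ carrying smooth data.

The first two barriers exploit the identity $\cT(U^2-\xi^2)=0$.

$\bullet$ Choose a smooth, positive, concave and nondecreasing function $\Theta$ on $(0,\infty)$,
with $\Theta(0^+)=0$, such that $\bw\leq\Theta(U^2-\xi^2)$ at $x=x_0$. The function
$\Theta(U^2-\xi^2)$ is concave in $\xi$, hence a supersolution. For $x_0\leq x<x^*$, the difference
$\bw-\Theta(U^2-\xi^2)$ cannot be maximal at $\xi=0$, where its derivative is $P/\lambda>0$.
Therefore
\begin{equation}\label{Theta}
\bw\leq\Theta(U^2-\xi^2).
\end{equation}

$\bullet$ Let $x'\in(x_0,x_2]$, and let $\beta\geq0$ be smooth with compact support in
$(0,U(x')^2)$. Since $U$ decreases, the function
\begin{equation}\label{bump}
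w^-=\eta\,e^{-x}\beta(U^2-\xi^2),\qquad x_0\leq x\leq x',
\end{equation}
is supported away from $\xi=0$ and $\xi=U$. It satisfies $\cR[w^-]\leq(-\xi+C\eta^2)w^-$. For small
$\eta>0$ it is thus a subsolution, and it lies below $\bw$ at $x=x_0$.

These bounds show that $\bw$ extends as a smooth positive function to the segment $x=x^*$,
$0<\xi<U(x^*)$. To describe it near the wall, we set
\[
\Lambda=\bw^2-2P\xi .
\]
For any function of the form $w=\sqrt{2P\xi+F}$, a direct computation gives
\begin{equation}\label{Q}
2w\,\cR[w]=\cQ[F]:=\xi F_x+PF_\xi+\tfrac12F_\xi^2-(2P\xi+F)F_{\xi\xi}+2P'\xi^2 .
\end{equation}
Thus $\cQ[\Lambda]=0$. For $x<x^*$ we also have $\Lambda(x,0)=\lambda(x)^2$ and $\Lambda_\xi(x,0)=0$.

\begin{lemma}\label{lem:profile}
In case (a) of (H2), $\Lambda(x^*,\xi)\sim-\dfrac{c^*\xi^2}{2P(x^*)}$ as $\xi\to0$. In case (b),
$\Lambda(x^*,\xi)\leq0$ for all $\xi$.
\end{lemma}

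The first statement corresponds to the negative $y^4$ term in Goldstein's expansion of the
separation profile. The Lemma is proved in the Appendix.

\subsection{Proof of Proposition \ref{prop:cont}}

$\rhd$ \emph{First step: construction.}
By Lemma \ref{lem:profile}, there exists $B\geq2\max P$ such that $\bw(x^*,\xi)\leq\sqrt{B\xi}$ for
all $\xi$. The function $\sqrt{B\xi}$ is a supersolution. For small $\eps>0$, we solve
$\cR[w_\eps]=0$ in
\[
\big\{x^*<x\leq x_2,\ \eps<\xi<\sqrt{U(x)^2-\eps}\,\big\},
\]
with $w_\eps=\bw$ at $x=x^*$. On each lateral side we prescribe the constant value taken by $\bw$ at
the corresponding corner. The data lie between positive constants, so the problem is uniformly
parabolic and has a classical solution \cite{LSU}.

For $\eps$ small, the comparison principle shows that $w_\eps$ lies below $\sqrt{B\xi}$ and
$\Theta(U^2-\xi^2)$, and above any given barrier \eqref{bump}. Hence a subsequence converges locally
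with all its derivatives, up to $x=x^*$. The limit is a smooth positive extension of $\bw$. It
satisfies \eqref{Theta}, and $\bw\leq\sqrt{B\xi}$ for $x\geq x^*$.

$\rhd$ \emph{Second step: behavior at the wall.}
Let $F=m(x)-b(x)\xi^{3/2}-c\xi^2$, with $m,b,c\geq0$. Then $PF_\xi-2P\xi F_{\xi\xi}=2Pc\xi$, and
\[
\tfrac12F_\xi^2-FF_{\xi\xi}
=m\big(\tfrac34b\xi^{-1/2}+2c\big)+\tfrac38b^2\xi+\tfrac14bc\,\xi^{3/2}\geq0 .
\]
Consequently
\begin{equation}\label{QF}
\cQ[F]\geq\xi\big(2Pc+2P'\xi+m'-b'\xi^{3/2}\big).
\end{equation}

In case (a) we take $c=c^*/(4P(x^*))$, $m=0$ and $b=x-x^*$. Choose $\xi_0$ so small that, for
$0<\xi\leq\xi_0$, the right-hand side of \eqref{QF} is nonnegative, $2P\xi+F>0$, and $\Lambda<F$ at
$x=x^*$. By continuity, $\Lambda\leq F$ on $[x^*,x_1]\times\{\xi_0\}$ for some $x_1>x^*$. The
comparison principle gives $\Lambda\leq-(x-x^*)\xi^{3/2}$ on $[x^*,x_1]\times(0,\xi_0]$.

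In case (b) we take $x_1=x_2$ and $\xi_0=\min(1,\xi_1)$. Comparison with $F=0$ gives $\Lambda\leq0$
for $x\geq x^*$. Since $\Lambda<0$ near $\xi=U$, the strong maximum principle yields $\Lambda<0$ for
$x>x^*$, $\xi>0$. Now let $x^*<x''<x'<x_1$, and take
\[
m=cP_0(x'-x)_+,\qquad b=cP_0(x-x')_+ .
\]
By \eqref{QF}, we obtain a supersolution for $\xi\leq\xi_0$ on each side of $x=x'$. At $x=x''$ we
have $F\geq0$ for $\xi^2\leq P_0(x'-x'')$. On the rest of this segment, and on
$[x'',x_1]\times\{\xi_0\}$, the function $\Lambda$ is bounded above by a negative constant. So for
$c>0$ small, $\Lambda\leq F$ on the parabolic boundary of $[x'',x_1]\times(0,\xi_0]$, and hence
inside. In particular $\Lambda\leq-cP_0(x-x')_+\xi^{3/2}$ on $[x^*,x_1]\times(0,\xi_0]$, with $c>0$
depending on $x'$. We take the best of these bounds as $x'$ varies.

In both cases, $\Lambda\leq-\tilde b(x)\xi^{3/2}$ with $\tilde b$ nondecreasing and positive for
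$x>x^*$. By concavity of the square root, \eqref{upper} holds with
$a=\tilde b/(2\sqrt{2\max P})$.\qed

\subsection{Proof of Proposition \ref{prop:defect}}

Let $\beta(\xi)$ be Lipschitz and nondecreasing, equal to $0$ near $\xi=0$ and to $1$ for
$\xi\geq\xi_1$. We multiply the second equation in \eqref{Crocco} by $\beta\,\theta_\delta(\phi)$.
Since $\cT\phi=0$, and $\beta=1$ wherever $\phi$ is not locally constant, we get
\[
\frac d{dx}\int\xi\fb\beta\,\theta_\delta(\phi)\,d\xi
=\theta_\delta(1)\int\beta'J\,d\xi-\int\bw\,\p_\xi^2\theta_\delta(\phi)\,d\xi .
\]
Now $-\p_\xi^2\theta_\delta(\phi)\leq\kappa$. Integrating in $x$ and letting $\delta\to0$, we obtain
\begin{equation}\label{flux}
\int\xi\beta\phi\fb\,d\xi\,\Big|_{x=x''}\leq E(x')
+\int_{x'}^{x''}\!\!\int\big(\kappa\bw+\beta'J\big)\,d\xi\,dx,\qquad0\leq x'<x''\leq x_1 .
\end{equation}
If $x''<x^*$, we may take $\beta\equiv1$ thanks to \eqref{noflux}. Thus $A\geq0$ on $[0,x^*)$, and
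$A(x^*)\geq0$ by Fatou's lemma.

Next let $x'=x^*$, and let $\beta'$ be proportional to $\sqrt\xi\,\mathbf 1_{(\eps',\eps)}$, with
$0<\eps'<\eps<\min(\xi_0,\xi_1)$. An integration by parts and the inequality between arithmetic and
geometric means give
\[
\int_{\eps'}^\eps\sqrt\xi\,J\,d\xi
\leq\sqrt\eps\,\bw(x,\eps)-\int_{\eps'}^\eps\Big(\frac{\bw}{2\sqrt\xi}+\frac{P\sqrt\xi}{\bw}\Big)d\xi
\leq\sqrt\eps\,\bw(x,\eps)-\sqrt{2P}\,(\eps-\eps').
\]
By \eqref{upper}, the right-hand side is at most $-a(x)\eps^{3/2}+\sqrt{2P}\,\eps'$. We let
$\eps'\to0$ and then $\eps\to0$ in \eqref{flux}, and find
\[
A(x'')\geq A(x^*)+\frac32\int_{x^*}^{x''}a(x)\,dx>0 .
\]

In particular $E$ is bounded, so $\phi\fb$ is integrable on $\{\xi\geq\xi_1\}$. It is bounded on
$\{x\leq x_0,\ \xi\leq\xi_1\}$. Finally, take $x'=x_0$, $x''=x_1$ and $\beta'$ proportional to
$\mathbf 1_{(\eps',\xi_1)}$ in \eqref{flux}. As $\bw$ is bounded, we get
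$P_0\int_{x_0}^{x_1}\!\int_{\eps'}^{\xi_1}\fb\leq C$, uniformly as $\eps'\to0$.\qed

\subsection{A bound near the wall before separation}

The following estimate allows us to work with the regularity given by Proposition
\ref{prop:Oleinik}.

\begin{lemma}\label{lem:wall}
As $\xi\to0$, we have $J=O(\xi)$ and $\xi\fb_x=O(1)$, locally uniformly in $x\in(0,x^*)$.
\end{lemma}

\begin{proof}
We have $J=(\bu_{yy}-P)/\bu_y=(\bu\bu_x+\bar v\bu_y)/\bu_y=O(y)=O(\xi)$. By \eqref{Crocco},
\[
J_x=\p_\xi\big(\xi^{-1}\bw^2J_\xi\big)+\xi^{-1}PJ_\xi-P'\fb .
\]
Rescale the box $(x-r^3,x]\times(r/2,2r)$ to unit size. Since $\bw$ lies between positive constants,
its equation is uniformly parabolic, and its rescaled derivatives are bounded in the interior. The
interior gradient estimate for the linear equation above then gives
$r|J_\xi(x,r)|\leq C(r+r^3)$. We conclude with $\xi\fb_x=-J_\xi$.
\end{proof}

\section{Main tools for the unsteady estimates}\label{sec:tools}

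\subsection{The chain rule}

Let $\cL=\p_t+u\p_x+v\p_y-\p_y^2$. Formally $\cL u=-P$ and $\cL\omega=0$, while $\omega_y=P$ at the
wall. For a $C^2$ function $\Phi(t,x,u,\omega)$ we therefore \emph{define}
\[
\cL\Phi=\Phi_t+u\Phi_x-P\Phi_u-\Phi_{uu}\,\omega^2-2\Phi_{u\omega}\,\omega\omega_y
-\Phi_{\omega\omega}\,\omega_y^2 .
\]
This expression is locally integrable for a strong solution, and it obeys the usual rules for
products and compositions.

\begin{lemma}\label{lem:chain}
Assume that $\Phi$ vanishes in a neighborhood of the set $\{u=U(x),\ \omega=0\}$. Then, in the sense
of distributions in $(t,x)$,
\begin{equation}\label{chain}
\p_t\int\Phi\,dy+\p_x\int u\Phi\,dy=\int\cL\Phi\,dy-\big(\omega\Phi_u+P\Phi_\omega\big)_{|y=0}.
\end{equation}
\end{lemma}

\begin{proof}
This is a commutator argument in the manner of DiPerna and Lions \cite{DL}. Denote by $g^\eps$ the
convolution of $g$ with a mollifier $\rho_\eps$ in the variables $X=(t,x)$. Then
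\[
u^\eps_t+u^\eps u^\eps_x+v^\eps\omega^\eps-\omega^\eps_y=-P^\eps+r_\eps,\qquad
r_\eps=u^\eps u^\eps_x-(uu_x)^\eps+v^\eps\omega^\eps-(v\omega)^\eps .
\]
The remainder vanishes at $y=0$, and
\[
\p_yr_\eps=\p_x\big(u^\eps\omega^\eps-(u\omega)^\eps\big)
+\big[v^\eps\omega^\eps_y-u^\eps_x\omega^\eps-(v\omega_y-u_x\omega)^\eps\big].
\]
The bracket tends to zero in $L^1_{loc}$, because $v,\omega_y,u_x,\omega\in L^2_{loc}$. For the first
term we differentiate the identity
\[
(u\omega)^\eps-u^\eps\omega^\eps=\frac12\iint\rho_\eps(X-X')\rho_\eps(X-X'')
\big(u(X')-u(X'')\big)\big(\omega(X')-\omega(X'')\big)\,dX'dX'' .
\]
The derivative costs a factor $\eps^{-1}$. The increment of $u$ is $O(\eps)$ in $L^2_{loc}$, and that
of $\omega$ tends to zero locally uniformly. Hence $\p_yr_\eps$ and $r_\eps$ tend to zero in
$L^1_{loc}$, up to $y=0$.

It follows that $\omega^\eps_y$ is absolutely continuous in $y$, equals $P^\eps$ at $y=0$, and
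\[
\omega^\eps_t+u^\eps\omega^\eps_x+v^\eps\omega^\eps_y-\omega^\eps_{yy}=\p_yr_\eps .
\]
The function $\Phi(t,x,u^\eps,\omega^\eps)$ vanishes for large $y$, locally uniformly in $(t,x)$ and
for small $\eps$. The classical chain rule gives \eqref{chain} for this function, with $P^\eps$ in
place of $P$ and with the additional term $\int(\Phi_ur_\eps+\Phi_\omega\p_yr_\eps)\,dy$. We let
$\eps\to0$, using the strong convergence of $\omega^\eps_y$ in $L^2_{loc}$.
\end{proof}

The two integrals on the left of \eqref{chain} are continuous up to $t=0$, $x=0$ and $x=L$. Whenever
the right-hand side is bounded above or below by an integrable function, the resulting inequality
can therefore be integrated over closed rectangles in $(t,x)$.

\subsection{Two inequalities of Kato type}

\begin{lemma}\label{lem:Kato}
Let $R\subset(0,T)\times(0,x_1)$ be an open rectangle, and let $\psi(x,\xi)\geq0$ be a smooth function
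which vanishes near $\{\xi=U(x)\}$.
\begin{enumerate}[(i)]
\item If $\psi=0$ near $\xi=0$, or if $\tau>0$ on $R$, then on $R$
\begin{equation}\label{Kato1}
\p_t\int\psi\,\omega_-\,dy+\p_x\int u\psi\,\omega_-\,dy\leq\int\omega_-\,\cT\psi\,dy .
\end{equation}
\item Assume that $\psi=0$ for $\xi\geq U$. Assume moreover either that $\psi=0$ on a neighborhood of
$\{\xi\leq0\}$, or that $R\subset\{x<x^*\}$, $u>0$ on $R\times(0,\infty)$ and $\psi_\xi=0$ near $\xi=0$.
Then on $R$
\begin{equation}\label{Kato2}
\p_t\int\psi z\,dy+\p_x\int u\psi z\,dy\leq\int\big(\cT\psi+\psi_{\xi\xi}\,\omega\bw\big)z\,dy .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) we set $Z=-\omega$, $b=0$ and $e=0$. In case (ii) we set
\[
Z=1-\omega\fb,\qquad b=\bw_\xi\,(1+\omega\fb),\qquad e=\bw-\omega=\bw Z .
\]
Let $\p_y$ denote the total derivative in $y$. We claim that in both cases
\begin{equation}\label{alg}
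\cL Z=\p_y(bZ),\qquad Z\omega_y-\omega\,(\p_yZ+bZ)=-\p_ye .
\end{equation}
This is clear in case (i). In case (ii), equation \eqref{Crocco} gives $\cT\fb=-\bw_{\xi\xi}$, whence
\[
\cL Z=-\omega\,\cT\fb+\p_y(\fb_\xi\,\omega^2)=\p_y\big(\bw_\xi(1-\omega^2\fb^2)\big)=\p_y(bZ).
\]
The second identity follows from
\begin{equation}\label{alg2}
\p_yZ+bZ=\bw_\xi-\omega_y\fb .
\end{equation}

Suppose for the moment that $\bw$ is smooth up to $\xi=0$ in the second alternative of (ii). We apply
Lemma \ref{lem:chain} to $\Phi=\psi\,\theta_\delta(Z)$. By convexity,
\[
\cL\Phi\leq\theta_\delta(Z)\big(\cT\psi-\psi_{\xi\xi}\omega^2\big)
+\theta_\delta'(Z)\big(\psi\,\p_y(bZ)-2\psi_\xi\,\omega\,\p_yZ\big).
\]
Let $\delta\to0$, and integrate by parts the terms $-\omega Z_+\p_y\psi_\xi$ and $\psi\,\p_y(bZ_+)$. Under
each of our hypotheses, $\psi_\xi Z_+=0$ at the wall. Hence the left-hand side of \eqref{Kato1} or
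\eqref{Kato2} is at most
\[
\int Z_+\cT\psi\,dy+\int_{\{Z>0\}}\psi_\xi\big(Z\omega_y-\omega(\p_yZ+bZ)\big)dy
-\big[\psi\,\mathbf 1_{Z>0}\,(\p_yZ+bZ)\big]_{|y=0},
\]
where $\omega_y$ is replaced by $P$ in the last term. That term vanishes if $\psi=0$ or $Z<0$ at the
wall. In the second alternative of (ii) it vanishes too, since by \eqref{alg2} it is a multiple of
$J(x,0)$. By \eqref{alg}, the second integral is zero in case (i). In case (ii) it equals
$-\int\psi_\xi\,\p_ye_+=\int\psi_{\xi\xi}\,\omega\,e_+$, as required.

To remove the smoothness assumption, we repeat the argument with $\bw(x,\xi+\eps)$ in place of
$\bw(x,\xi)$. By Lemma \ref{lem:wall}, this produces a wall term $O(\eps)$, and an error
$O(\eps|\omega|/(u+\eps))$ in $\cL Z$. Both disappear as $\eps\to0$, by dominated convergence.
\end{proof}

\section{Sequence of estimates on \texorpdfstring{$u$}{u}}\label{sec:estimates}

\subsection{Comparison estimates: proof of Proposition \ref{prop:comp}}

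Throughout the proof, $\beta$ denotes an arbitrary smooth nonnegative function on $\R$ which vanishes
near $0$.

$\rhd$ \emph{First step: the layer stays attached upstream of $x^*$.}
Fix $x'<x^*$. Let $t_0$ be the supremum of the times $t$ such that
\begin{equation}\label{boot}
0\leq u\leq U,\qquad\omega\geq\bw(x,u)\qquad\text{on }[0,t]\times[0,x']\times\R_+ .
\end{equation}
By (H3), this holds for $t=0$. Suppose that $t_0<T$. Then \eqref{boot} holds for $t=t_0$. On the
corresponding set, $\omega$ is bounded below by a positive constant near the wall, and $u$ is bounded
below by a positive constant away from it. By continuity, and by the uniform convergence of $u$ at
infinity, there exists $t_0'\in(t_0,T)$ such that $\tau>0$, and $u>0$ for $y>0$, on
$[0,t_0']\times[0,x']$.

We integrate \eqref{Kato1} over $[0,t]\times[0,x']$, for $t\leq t_0'$, with $\psi=\beta(U^2-\xi^2)$. We
have $\cT\psi=0$, $\omega_-$ vanishes at $t=0$ and at $x=0$, and the flux through $x=x'$ is
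nonnegative. Hence $\psi\,\omega_-=0$. So $\omega\geq0$ wherever $u\neq U$, and therefore everywhere. In
particular $u\leq U$.

Next we integrate \eqref{Kato2} with $\psi=\theta_\delta(\phi)$. Again $z$ vanishes at $t=0$ and at
$x=0$, the outgoing flux is nonnegative, and $\cT\psi=0$. Moreover
$\psi_{\xi\xi}\leq\theta_\delta''(\phi)\phi_\xi^2$ and $0\leq z\leq1$. Changing variables by
$\omega\,dy=d\xi$ and using \eqref{kink}, we get
\[
\int_0^{x'}\!\!\int\theta_\delta(\phi)\,z(t)\,dy\,dx\leq Ct\sup_{\{0<\phi\leq2\delta\}}\bw .
\]
The right-hand side tends to zero with $\delta$, so $z=0$. Thus \eqref{boot} holds for $t=t_0'$, which
is a contradiction. This proves (i).

$\rhd$ \emph{Second step: monotonicity of the forward flow.}
On $[x_0,x_1]$ we use \eqref{Kato1} with $\psi=\theta_\delta(\xi)\,\beta(U^2-\xi^2)$. Since the pressure
gradient is adverse,
\[
\cT\psi=-P\,\theta_\delta'(\xi)\,\beta(U^2-\xi^2)\leq0 .
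\]
We have $\omega_-=0$ at $t=0$ and at $x=x_0$. The flux through $x=x_1$ is nonnegative, because $u>0$ on
the support of $\psi$. As before, we conclude that $\omega\geq0$ wherever $u>0$. Once $u$ is positive on
a vertical line, it therefore remains positive and increases to $U$. This proves (ii).

$\rhd$ \emph{Third step: the $L^1$ estimate.}
By (i), $z=0$ for $x<x^*$, and by continuity also for $x=x^*$. So we work on $[x^*,x_1]$. Let $g$ be
smooth, concave and nondecreasing, with $g(0)=0$ and $g=1$ on $[1,\infty)$. For $\eps<\xi_1$, the
function $\phi^\eps=g(\xi/\eps)\phi$ vanishes at $\xi=0$ and $\xi=U$, and satisfies
\[
\p_\xi^2\phi^\eps\leq-\kappa,\qquad\cT\phi^\eps\leq0 .
\]
We apply \eqref{Kato2} with $\psi=\theta_\delta(\phi^\eps)$. By (ii) and \eqref{kink},
\[
\p_t\int\psi z\,dy+\p_x\int u\psi z\,dy+\int\theta_\delta'(\phi^\eps)\,\kappa\omega\bw z\,dy
\leq C_\eps\sup_{\{0<\phi^\eps\leq2\delta\}}\bw .
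\]
For $x\geq x^*$, the function $\bw$ tends to zero uniformly at both ends of $(0,U)$. Hence the
right-hand side tends to zero with $\delta$. We multiply by $\chi$ and integrate over
$[0,t]\times[x^*,x_1]$. There are no lateral terms, and the initial term is at most
$\iint\phi(x,\uin)\leq CM$. Letting $\delta\to0$ and then $\eps\to0$, we obtain \eqref{L1} by monotone
convergence.\qed

\subsection{A priori bounds: proof of Proposition \ref{prop:apriori}}

$\bullet$ \emph{Velocity.} Take $\Phi=(u^2-U^2-M^2)_+^3$ in \eqref{chain}. This function is convex in
$u$ and annihilated by $\cT$, so $\cL\Phi\leq0$. It vanishes at the wall, at $t=0$ and at $x=0$. By
\eqref{outlet}, $u\Phi\geq0$ at $x=L$. Hence $\Phi=0$, and $|u|\leq M_1:=(\max U^2+M^2)^{1/2}$.

$\bullet$ \emph{Vorticity.} We use Bernstein's method. Fix a point $(t,x)$, and let $0\leq\zeta\leq1$ be
a smooth function of time and of the tangential variable which equals $1$ at that point, vanishes near
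$t=0$, $x=0$ and $x=L$, and satisfies $|\nabla\zeta|\leq C/d$. Let $P_1=\max|P|$. Choose
$B\leq C(1+d^{-1})$ such that $B\geq2(|\zeta_t|+M_1|\zeta_x|)$ and $2BM_1\geq P_1$. For $\sigma=\pm1$, set
\[
Z=\zeta^2(\sigma\omega)_+^2+B(2M_1+\sigma u)^2,\qquad Z_0=9BM_1^2+6M_1P_1 .
\]
Where $Z\geq Z_0$, we have $\zeta>0$, $\sigma\omega>0$ and $\omega^2\geq6M_1P_1$. On this set
\[
\cL Z\leq2\zeta(\zeta_t+u\zeta_x)\omega^2-2B\omega^2+6BM_1P_1\leq0,
\]
and, at the wall,
\[
\omega Z_u+PZ_\omega=4BM_1|\omega|+2\zeta^2P\omega\geq0 .
\]
We apply \eqref{chain} to $\Phi=(Z-Z_0)_+^3$, which vanishes near $t=0$, $x=0$ and $x=L$. The right-hand
side is nonpositive, so $\Phi=0$. At the chosen point, $\omega^2\leq Z_0\leq C(1+d^{-1})$.

$\bullet$ \emph{Velocity defect.} We have $\cL(U-u)=-U'(U-u)$. It follows that
$\Phi=(U-u-\delta e^{Kt})_+^3$ satisfies $\cL\Phi\leq3K\Phi$. The wall term in \eqref{chain} is at most
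$3U^2|\tau|\leq C(1+d^{-1/2})$. The flux entering through $x=0$ is bounded by (H1), and the flux entering
through $x=L$ is bounded by \eqref{outlet}. Thus $Y=\int_0^L\!\int\Phi\,dy\,dx$ satisfies
\[
Y(t)\leq C(1+t)+3K\int_0^tY .
\]
We apply Gronwall's lemma and let $\delta\to0$, which gives
$\int_0^L\!\int(U-u)_+^3\leq Ce^{(3K+1)t}$. It remains to observe that $U^2u_-\leq(U-u)_+^3$.\qed

\subsection{Estimates on the reversed flow: proof of Proposition \ref{prop:NI}}

$\bullet$ \emph{Mass.} Take $\Phi=\theta_\delta(\phi)$ in \eqref{chain}. There is no wall term, and
\[
\cL\Phi=\theta_\delta'(\phi)\,\kappa\omega^2-\theta_\delta''(\phi)\,\phi_\xi^2\,\omega^2 .
\]
By Proposition \ref{prop:comp}(ii) and \eqref{kink}, the integral in $y$ of the last term is bounded by
$C\sup_{\{\phi\leq2\delta\}}\omega$. This tends to zero with $\delta$, uniformly on $[0,t]\times[0,x_1]$.
Indeed, a sequence of points along which $U-u\to0$ has a subsequence which either escapes to $y=\infty$
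or converges to a point where $u$ attains its maximum $U$ in $y$. In both cases $\omega\to0$ along the
subsequence.

We multiply \eqref{chain} by $\chi$, integrate, drop the nonnegative initial term and let $\delta\to0$.
Since $\phi=1$ for $y\leq h$, we obtain
\begin{multline}\label{mass}
N(t)+\int_0^{x_1}\!\chi\int_h^\infty\phi\,dy\,dx
+\int_0^t\!\!\int_0^{x_1}\!|\chi'|\int_h^\infty u\phi\,dy\,dx\,dt'\\
\geq\chi(0)E(0)\,t+\int_0^t\!\!\int_0^{x_1}\Big(|\chi'|q+\chi\int_h^\infty\kappa\omega^2\,dy\Big)dx\,dt' .
\end{multline}
Where $0<u<U$, the definition of $z$ gives $1\leq\omega\fb+z$ and $\omega\geq\bw-\bw z$. Where $u=U$, both
$\phi$ and $\omega$ vanish. The change of variables $\omega\,dy=d\xi$ on $(h,\infty)$ then yields
\begin{gather*}
\int_h^\infty\phi\,dy\leq\int_0^U\phi\fb\,d\xi+\int\phi z\,dy,\qquad
\int_h^\infty u\phi\,dy\leq E(x)+\int u\phi z\,dy,\\
\int_h^\infty\kappa\omega^2\,dy\geq\int_0^U\kappa\bw\,d\xi-\int\kappa\omega\bw z\,dy .
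\end{gather*}
We insert these bounds into \eqref{mass}. The three terms containing $z$ are exactly those controlled by
\eqref{L1}, and $\phi\fb$ is integrable by Proposition \ref{prop:defect}. Hence
\[
N(t)\geq t\Big(\chi(0)E(0)+\int_0^{x_1}\!\chi\int_0^U\kappa\bw\,d\xi\,dx-\int_0^{x_1}|\chi'|E\,dx\Big)
-C+\int_0^t\!\!\int_0^{x_1}|\chi'|q\,dx\,dt' .
\]
As $\chi(x_1)=0$, an integration by parts and \eqref{defA} show that the coefficient of $t$ is $\alpha$.
Since $|\chi'|\geq k\chi$, this proves \eqref{N}.

$\bullet$ \emph{Momentum.} Let $g_\eps$ be smooth and convex, with $g_\eps'=-1$ on $(-\infty,0]$ and
$g_\eps=0$ on $[\eps,\infty)$. With $\Phi=g_\eps(u)$, identity \eqref{chain} reads
\[
\p_t\int g_\eps(u)\,dy+\p_x\int ug_\eps(u)\,dy=-P\int g_\eps'(u)\,dy-\int g_\eps''(u)\,\omega^2\,dy+\tau .
\]
Let $t\geq1$ and $x_0\leq x\leq x_1$. The first term on the right is at least $P_0h$. By Proposition
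\ref{prop:comp}(ii), $\int g_\eps''(u)\,\omega\,dy=1$, with a nonnegative integrand. By Proposition
\ref{prop:apriori}, the right-hand side is therefore at least $P_0h-C$.

As $\eps\to0$, the two integrals on the left converge boundedly to $q$ and $-\int u_-^2\,dy$. We multiply
by $\chi$ and integrate over $[t_1,t]\times[x_0,x_1]$. There is no flux through $x=x_0$, where $u_-=0$. We
find
\[
I(t)\geq I(t_1)+\int_{t_1}^t\!\int_{x_0}^{x_1}|\chi'|\int u_-^2\,dy\,dx\,dt'+\int_{t_1}^t(P_0N-C),
\]
and \eqref{I} follows.\qed

\appendix

\section{Proof of Lemma \ref{lem:profile} in case (a)}

Write $P^*=P(x^*)$. We first show that $\Lambda$ is small compared with $\xi$ at the natural parabolic
scale. We then identify its leading term by a blow-up argument, normalized as in \cite{Serra}.

$\rhd$ \emph{First step: a rough bound.}
Let $s=\sqrt{2P\xi+m(x)}$. For any function $g(s)$,
\[
\cR[g(s)]=\frac{\xi(2P'\xi+m')}{2s}\,g'+\frac{P^2}{s^3}\Big(g'\,(g^2-s^2)-sg^2g''\Big).
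\]
For $m=0$ and $g=s/(1+Bs)$, this equals
\[
sg'\Big(\frac{P's^2}{4P^2}-\frac{P^2B^2(3+Bs)}{(1+Bs)^3}\Big).
\]
It is negative for all $B\geq1$ if $\xi\leq r_0$, with $r_0$ small. For $m=C_0(x^*-x)$ and $g=s+Bs^2$, we
get $\cR[g(s)]\geq s\big(P^2B^2-C(1+2Bs)\big)$, which is positive for large $B$.

Choose $C_0$ such that $\lambda^2\leq C_0(x^*-x)$ on $[x_0,x^*)$. On the sides $x=x_0$ and $\xi=r_0$ of
$[x_0,x^*)\times[0,r_0]$, the function $\bw$ lies between positive constants. For large $B$ it therefore
lies between the two barriers on the whole rectangle. Consequently
\begin{equation}\label{rough}
\bw\geq C^{-1}\sqrt\xi,\qquad|\Lambda|\leq C\big(\xi^{3/2}+x^*-x\big).
\end{equation}

$\rhd$ \emph{Second step: rescaling.}
We may assume that $r_0^2\leq x^*-x_0$. For $r\leq r_0$, let $S(r)$ be the supremum of $|\Lambda|$ on
$[x^*-r^2,x^*]\times(0,r]$, and set
\[
\vartheta(r)=\sup_{r\leq r'\leq r_0}\frac{S(r')}{r'^2},\qquad
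\Lambda_r(X,\eta)=\frac{\Lambda(x^*+r^2X,r\eta)}{r^2\vartheta(r)},\qquad\eps_r=r\vartheta(r).
\]
The function $\vartheta$ is positive and nonincreasing, and $\eps_r\leq C\sqrt r$ by \eqref{rough}. Let
$\gamma=c^*/\vartheta(0^+)\geq0$. By \eqref{Goldstein}, $\Lambda_r(X,0)\to-\gamma X$ uniformly on bounded
sets. We have $|\Lambda_r|\leq R^2$ on $[-R^2,0]\times(0,R]$ for $1\leq R\leq r_0/r$, and by \eqref{Q}
\begin{equation}\label{rescaled}
\eta\,\p_X\Lambda_r+P\,\p_\eta\Lambda_r+\frac{\eps_r}2(\p_\eta\Lambda_r)^2
-(2P\eta+\eps_r\Lambda_r)\,\p_\eta^2\Lambda_r=-\frac{2rP'}{\vartheta(r)}\,\eta^2 .
\end{equation}
On compact subsets of $\{X\leq0,\ \eta>0\}$, the rescaled solution $\bw/\sqrt r$ lies between positive
constants. Its derivatives are thus bounded, and so are those of $\eps_r\Lambda_r$. We may then regard
\eqref{rescaled} as a linear parabolic equation with uniformly smooth coefficients. Along a subsequence
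of any sequence $r\to0$, the functions $\Lambda_r$ converge locally, with their derivatives, to a solution
of
\begin{equation}\label{linear}
\eta\,\p_X\Lambda_0+P^*\p_\eta\Lambda_0=2P^*\eta\,\p_\eta^2\Lambda_0,\qquad
|\Lambda_0|\leq1+|X|+\eta^2 .
\end{equation}

To control $\Lambda_r$ near the wall, let $X_0<0$ range in a bounded set, and let $\delta>0$. On
$[X_0-1,X_0]\times[0,1]$ we use the barriers
\[
-\gamma X\pm\big(\delta+B_1(X_0-X)+B_2\eta\big).
\]
We take $B_1$ large and then $B_2$ large, independently of $\delta$. For small $r$, they are respectively
a supersolution and a subsolution of \eqref{rescaled}, and they enclose $\Lambda_r$ on the parabolic
boundary. Hence
\begin{equation}\label{trace}
|\Lambda_r(X,\eta)+\gamma X|\leq B_2\eta+o(1)\qquad\text{as }r\to0,
\end{equation}
uniformly for bounded $X$ and $0<\eta\leq1$. In particular the convergence to $\Lambda_0$ is uniform on
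bounded sets.

$\rhd$ \emph{Third step: identification of the limit.}
The function $V=\Lambda_0+\gamma\big(X+\eta^2/(2P^*)\big)$ solves the equation in \eqref{linear}. By
\eqref{trace} it tends to zero as $\eta\to0$, and so does $\eta V_\eta$, by interior estimates. In the
variables $\zeta=\eta^2/(8P^*|X|)$ and $\sigma=-\log|X|$, the function $G=\eta^{-3/2}V$ satisfies
\[
G_\sigma=\zeta G_{\zeta\zeta}+\big(\tfrac74-\zeta\big)G_\zeta .
\]
The Laguerre polynomials $L_j^{(3/4)}$, $j\geq0$, are eigenfunctions of the right-hand side with
eigenvalues $-j$. They form an orthogonal basis of $L^2(\zeta^{3/4}e^{-\zeta}d\zeta)$; a related basis is
used in \cite{DGIM}. When we test the equation against them, the boundary terms at $\zeta=0$ are
$O(|V|+\eta|V_\eta|)$ and vanish. So the $j$-th coefficient of $G$ is a constant multiple of $|X|^j$. By
\eqref{linear}, the norm of $G$ is $O(|X|^{1/4})$ as $X\to-\infty$. Only $j=0$ can occur, and
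$V=b\,\eta^{3/2}$ for some constant $b$.

We now use the impermeability of the wall. By \eqref{Crocco} and \eqref{noflux}, for $x'<x''<x^*$,
\[
\int_{x'}^{x''}\frac{\Lambda_\xi}{2\bw}(x,\xi)\,dx=\int_{x'}^{x''}J(x,\xi)\,dx
=-\Big[\int_0^\xi\xi'\fb(x,\xi')\,d\xi'\Big]_{x=x'}^{x=x''}.
\]
By \eqref{rough}, $|\fb-(2P\xi)^{-1/2}|\leq C|\Lambda|\,\xi^{-3/2}$. Take $x'=x^*-2r^2$, $x''=x^*-r^2$ and
$\xi=r\eta$, with $\eta\leq1$. The right-hand side is then $O(r^{5/2}\vartheta(r)\sqrt\eta)$. We divide by
$r^{5/2}\vartheta(r)$ and pass to the limit, which gives
\[
\Big|\int_{-2}^{-1}\p_\eta\Lambda_0(X,\eta)\,dX\Big|\leq C\eta .
\]
Therefore $b=0$, and $\Lambda_r\to-\gamma\big(X+\eta^2/(2P^*)\big)$ uniformly on bounded sets.

If $\vartheta$ were unbounded, we would have $\gamma=0$. There would also be a sequence $r\to0$ with
$S(r)\geq\frac12r^2\vartheta(r)$, that is, $\sup|\Lambda_r|\geq\frac12$ on $[-1,0]\times(0,1]$. This is
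impossible. So $\vartheta(0^+)$ is finite, and evaluation at $(X,\eta)=(0,1)$ gives
$r^{-2}\Lambda(x^*,r)\to-c^*/(2P^*)$.\qed

\section{Proof of Lemma \ref{lem:profile} in case (b)}

We show that $\Lambda$ is nonincreasing in $\xi$ for $x<x^*$. Since $\Lambda_\xi=2(\bu_{yy}-P)$, this is
true at $x=0$. For constant $P$ and under a compatibility condition, the propagation of this inequality
is proved in \cite[Lemma 3.2]{DM}.

Fix $x'<x^*$. Choose a smooth function $g(\xi)$ with $g'(0)=1$, and with $g''(0)$ so large that
$\bw^2g''\geq(P+1)g'>0$ for $x\leq x'$ and small $\xi$. We maximize
\[
\Lambda(x,\xi'')-\Lambda(x,\xi')+\eps g(\xi')-\sqrt\eps\,x\qquad\text{over }0\leq x\leq x',\quad
0\leq\xi'\leq\xi''\leq U(x).
\]
Suppose that monotonicity fails for some $x\leq x'$. Then for small $\eps$ we have
$\Lambda(x,\xi'')>\Lambda(x,\xi')$ at the maximum point. Thus $x>0$ and $\xi'<\xi''$. Moreover $\xi''<U$,
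because $\Lambda\geq-2PU=\Lambda(x,U)$, and $\xi'>0$, because $\Lambda_\xi(x,0)=0$.

At $\xi''$ we have $\Lambda_\xi=0$ and $\Lambda_{\xi\xi}\leq0$. At $\xi'$ we have $\Lambda_\xi=\eps g'$ and
$\Lambda_{\xi\xi}\geq\eps g''$. The equation $\cQ[\Lambda]=0$ and the choice of $g$ give
\[
\Lambda_x(x,\xi'')\leq-2P'\xi'',\qquad\Lambda_x(x,\xi')\geq-2P'\xi'-C\eps .
\]
As $P'\geq0$, the derivative in $x$ of the maximized function is at most $C\eps-\sqrt\eps<0$. This is
impossible at a maximum point with $x>0$.

Hence $\Lambda(x,\xi)\leq\lambda(x)^2$ for $x<x^*$. We conclude by letting $x\to x^*$ along a sequence on
which $\lambda\to0$.\qed

\end{document}
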